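\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Euler Stratifications from the\\ Poincar\'e--Hopf Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof that the signed Euler characteristic is semicontinuous in families of very affine hypersurface complements, and that projective hypersurface families have Euler stratifications. The behavior at infinity is controlled by one $2\times 2$ determinant, after which the classical Poincar\'e--Hopf theorem applies. We assume neither Huh's critical point formula nor the Dimca--Papadima theorem, and we use no resolution of singularities, characteristic classes or Whitney stratifications.
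\end{abstract}

\section{Introduction}

Let $F,f\in\C[z][x]$ be bihomogeneous polynomials in $x=(x_0,\ldots,x_d)$ and $z=(z_0,\ldots,z_m)$, and write $T=\{x\in\PP^d : x_0\cdots x_d\neq 0\}$. Each parameter $z\in\PP^m$ determines two varieties
\[
\X_{F,z}=\{x\in\PP^d : F(x,z)\neq 0\},\qquad \X^*_{f,z}=\{x\in T : f(x,z)\neq 0\}.
\]
We are interested in how their topological Euler characteristics vary with $z$. The number $(-1)^d\chi(\X^*_{f,z})$ is a maximum likelihood degree in statistics \cite{Huh} and a count of master integrals in physics \cite{BBKP}. It can only go down when $z$ is specialized.

\begin{example}[$d=1$]\label{ex:intro}
For $f=z_0x_0^2+z_1x_0x_1+z_2x_1^2$, the number $-\chi(\X^*_{f,z})$ counts the distinct roots of $f$ in $T\simeq\C^*$. It is two outside the curve $z_0z_2(z_1^2-4z_0z_2)=0$ in $\PP^2$. It is zero at the three coordinate points, and one on the rest of that curve.
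\end{example}

Telen and Wiesmann \cite{TW} call such decompositions of the parameter space \emph{Euler stratifications} (Definition \ref{def:ES}), and they give algorithms for computing them. Their work rests on two general results, \cite[Theorem 5.7 and Proposition 2.4]{TW}, which we state together.

\begin{theorem}\label{thm:main}
Let $Z\subseteq\PP^m$ be an irreducible quasi-projective variety and let $k\in\mathbb{Z}$.
\begin{enumerate}
\item[(i)] The set $\{z\in Z : (-1)^d\chi(\X^*_{f,z})\le k\}$ is Zariski closed in $Z$.
\item[(ii)] The set $\{z\in Z : \chi(\X_{F,z})=k\}$ is constructible, and the family $(\X_{F,z})_{z\in Z}$ has an Euler stratification.
\end{enumerate}
\end{theorem}

There is no hypothesis on the singularities of the hypersurfaces or of $Z$. We also allow $f(\cdot,z)$ or $F(\cdot,z)$ to vanish identically, with $\chi(\emptyset)=0$.

In \cite{TW}, part (ii) comes first. It is obtained by induction on $d$ from the formula of Dimca and Papadima for the degree of the gradient map \cite{DP}. Constructibility also follows from stratification theory \cite[Corollaire 5.1]{Verdier}, but neither argument says in which direction $\chi$ jumps. Part (i) is then derived as in Fevola, Mizera and Telen \cite[Theorem 3.1]{FMT}. That derivation combines (ii), the parameter continuation theorem \cite[Theorem 7.1.4]{SW}, and Huh's theorem \cite[Theorem 1]{Huh}, which identifies $(-1)^d\chi(\X^*_{f,z})$ with a number of critical points.

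The difficulty of (i) lies in this last identity, because $\X^*_{f,z}$ is not compact. Huh proves it with a normal crossing compactification and the Chern classes of logarithmic differentials. The two earlier proofs of a closely related formula by Silvotti \cite{Silvotti} also start by resolving singularities. Franecki and Kapranov \cite{FK} use characteristic cycles of constructible sheaves. The proof closest to ours is due to Liu, Maxim and Wang \cite{LMW}. They obtain the variety, up to homotopy, by attaching cells to a fiber bundle over a circle. For this they develop a circle-valued version of the nonproper Morse theory of Palais and Smale, and they invoke Verdier's generic fibration theorem. More recently, Matsubara-Heo \cite{MH} has studied the locus where $\chi$ jumps by means of $D$-modules.

\paragraph{Contributions and outline.}
Our contribution is a proof of Theorem \ref{thm:main} from the textbook facts listed in Section \ref{sec:2}. There are two simplifications. In Section \ref{sec:3}, the compactification or nonproper Morse theory of earlier proofs is replaced by a leading term computation along a real arc (Lemma \ref{lem:infinity}). This yields the critical point count we need (Proposition \ref{prop:count}), and then part (i), with no prior knowledge of constructibility. In Section \ref{sec:4}, we get (ii) from (i) by summing over the torus orbits of $\PP^d$. Reversing the order in this way removes the gradient map and the induction over generic hyperplane sections.

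Several ideas are borrowed. Lemma \ref{lem:infinity} is modeled on the use of curve selection in Milnor's fibration theorem \cite[\S 4]{MilnorSing} and in its version at infinity \cite{NZ}. The pairing of exponents with orders of vanishing appears for boundary divisors in \cite{Huh,Silvotti}, and orders along arcs are used in \cite{SV}. The use of a circle-valued function, whose role is played here by a closed real one-form, goes back to \cite{LMW}. The local index computation is standard, see \cite[Lemma 5.1]{Silvotti}. That semicontinuity should come from the persistence of critical points is the idea of \cite{FMT}.

\section{Definitions and tools}\label{sec:2}

We recall \cite[Definition 2.1]{TW} for our families.

\begin{definition}\label{def:ES}
An \emph{Euler stratification} of $(\X_{F,z})_{z\in Z}$ is a partition of $Z$ into finitely many Zariski locally closed sets, called \emph{strata}, such that $\chi(\X_{F,z})$ is constant on each stratum and the closure in $Z$ of each stratum is a union of strata.
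\end{definition}

Very affine families are included, since $\X^*_{f,z}=\X_{F,z}$ for $F=x_0\cdots x_d\,f$. Apart from Sard's theorem and the implicit function theorem, we use the following facts.

\begin{enumerate}
\item[(A)] \emph{Curve selection.} If $\Sigma\subseteq\R^N$ is semialgebraic and unbounded, then there is a convergent Laurent series $\gamma(s)=v\,s^{-r}+(\text{higher order terms})$, with $r\geq 1$ and $v\in\R^N\setminus\{0\}$, such that $\gamma(s)\in\Sigma$ for all small $s>0$. This is the usual curve selection lemma \cite[\S 3]{MilnorSing}, applied at the origin after the inversion $y\mapsto y/\|y\|^2$.

\item[(B)] \emph{Poincar\'e--Hopf.} If a smooth vector field on a compact manifold $M$ has isolated zeros and points outward along $\partial M$, then its indices add up to $\chi(M)$ \cite[\S 6]{MilnorTop}.

\item[(C)] \emph{Constructible sets.} A coordinate projection of a constructible subset of $\C^N$ is constructible. A constructible subset of $\C^N$ which is open in the Euclidean topology is Zariski open \cite[Chapter I, \S\S 8 and 10]{Mumford}.

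\item[(D)] \emph{Additivity.} If $Y$ is a smooth closed subvariety of a smooth complex variety $X$, then $\chi(X)=\chi(Y)+\chi(X\setminus Y)$. This follows from the Gysin sequence, because the real codimension of $Y$ is even.
\end{enumerate}

\section{Very affine hypersurfaces}\label{sec:3}

We begin with a single fiber. Let $d\geq 1$ and $g\in\C[t_1,\ldots,t_d]$, and set
\[
X=\{t\in(\C^*)^d : g(t)\neq 0\}.
\]
The extra coordinate $t_0=(t_1\cdots t_d\,g)^{-1}$ embeds $X$ as a smooth closed subvariety of $\C^{d+1}$ on which no coordinate vanishes. In particular, the function
\[
\rho=|t_0|^2+|t_1|^2+\cdots+|t_d|^2
\]
is proper on $X$. Given $\nu=(\nu_1,\ldots,\nu_d)\in\C^d$, put $\nu_0=1$ and consider the one-form
\begin{equation}\label{eq:omega}
\omega\,=\,\sum_{j=0}^d\nu_j\,\frac{\dd t_j}{t_j}\,=\,\sum_{j=1}^d\bigl(\nu_j-\phi_j(t)\bigr)\frac{\dd t_j}{t_j},
\qquad\text{where}\quad \phi_j=1+\frac{t_j}{g}\,\frac{\partial g}{\partial t_j}.
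\end{equation}
Its zero set is the fiber over $\nu$ of the map $\phi=(\phi_1,\ldots,\phi_d):X\to\C^d$. Since $\omega$ is complex linear, the real one-form $\theta=\Im\omega$ has the same zeros.

We call $\nu$ \emph{admissible} if $1,\Re\nu_1,\ldots,\Re\nu_d$ are linearly independent over $\mathbb{Q}$. This excludes countably many real affine hyperplanes, so almost every $\nu$ is admissible.

\begin{lemma}\label{lem:infinity}
If $\nu$ is admissible, then there is $R>0$ such that $\dd\rho$ and $\theta$ are linearly independent over $\R$ at every point of $X$ where $\rho\geq R$.
\end{lemma}

\begin{proof}
The set $\Sigma\subseteq X$ where the two forms are dependent is semialgebraic in $\C^{d+1}=\R^{2d+2}$. Suppose that it is unbounded, and let $\gamma(s)=v\,s^{-r}+\cdots$ be an arc in $\Sigma$ as in (A). Each complex coordinate $\gamma_j$ is a nonzero Laurent series. Let $a_j\in\mathbb{Z}$ be its order and set $c=\sum_{j=0}^d a_j\nu_j$. Since $\min_j a_j=-r\neq 0$, admissibility gives $\Re c\neq 0$.

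We have $\dd\rho=2\Re\partial\rho$, where $\partial\rho=\sum_{j=0}^d\bar t_j\,\dd t_j$. Reading off leading terms as $s\to 0^+$ gives
\[
s^{2r+1}\,\partial\rho(\dot\gamma)\longrightarrow -r\|v\|^2,\qquad s\,\omega(\dot\gamma)\longrightarrow c.
\]
The forms $\partial\rho$ and $\omega$ are complex linear, and both $\dot\gamma$ and $i\dot\gamma$ are tangent to $X$. Therefore
\[
s^{2r+2}\det\begin{pmatrix}\dd\rho(\dot\gamma)&\dd\rho(i\dot\gamma)\\ \theta(\dot\gamma)&\theta(i\dot\gamma)\end{pmatrix}
\,\longrightarrow\,
\det\begin{pmatrix}-2r\|v\|^2&0\\ \Im c&\Re c\end{pmatrix}\,\neq\,0.
\]
But the left side is zero for all small $s>0$, because $\gamma(s)\in\Sigma$. So $\Sigma$ is bounded.
\end{proof}

The lemma lets us turn $\theta$ outward near infinity without creating zeros. This gives the following form of Huh's formula.

\begin{proposition}\label{prop:count}
If $\nu$ is admissible and a regular value of $\phi$, then $\phi^{-1}(\nu)$ consists of exactly $(-1)^d\chi(X)$ points.
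\end{proposition}

\begin{proof}
Give $X$ the metric induced from $\C^{d+1}$, and take $R$ from Lemma \ref{lem:infinity}. The proper function $\rho$ has no critical values in $[R,\infty)$. Hence $M=\{\rho\le R+1\}$ is a compact manifold with boundary, and $X$ deformation retracts onto $M$ along the gradient lines of $\rho$.

Choose a smooth function $\lambda:\R\to\R$ vanishing on $(-\infty,R]$, and let $\xi$ be the vector field dual to the one-form
\[
\theta+\lambda(\rho)\,\dd\rho .
\]
On the compact set $\partial M$ we have $\dd\rho(\xi)=\langle\theta,\dd\rho\rangle+\lambda(R+1)\,\|\dd\rho\|^2$. We take $\lambda(R+1)$ so large that this is positive, which means that $\xi$ points outward. Where $\rho\geq R$, neither $\xi$ nor $\theta$ vanishes, by Lemma \ref{lem:infinity}. Where $\rho<R$, the field $\xi$ is dual to $\theta$. Thus the zero set of $\xi$ is $\phi^{-1}(\nu)$, and it lies in $\{\rho<R\}$.

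Near a zero $p$, write $\omega=\dd h$ with $h$ holomorphic, so that $\xi$ is the gradient of $\Im h$. By \eqref{eq:omega}, the Hessian of $h$ at $p$ is $-\mathrm{diag}(p_1^{-1},\ldots,p_d^{-1})\,D\phi(p)$, which is invertible. In suitable complex coordinates $w$ centered at $p$, the quadratic part of $h$ is therefore $i\sum_j w_j^2$. That of $\Im h$ is then $\sum_j\bigl((\Re w_j)^2-(\Im w_j)^2\bigr)$. So $p$ is a nondegenerate zero of $\xi$, of index $(-1)^d$. There are finitely many zeros since $M$ is compact, and (B) gives $\chi(X)=\chi(M)=(-1)^d\,|\phi^{-1}(\nu)|$.
\end{proof}

\begin{example}
For $g=t-1$ we have $X=\C\setminus\{0,1\}$ and $\phi=(2t-1)/(t-1)$. The equation $\phi=\nu$ has the single solution $t=(\nu-1)/(\nu-2)$, in agreement with $\chi(X)=-1$. This solution leaves $X$ when $\nu=1$ or $\nu=2$. These two values are regular, as their fibers are empty, but they are not admissible.
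\end{example}

We now let the polynomial vary.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $z\in\C^{m+1}$, let $X_z$ and $\phi_z$ be the variety and the map attached to $g=f(1,t_1,\ldots,t_d,z)$, and set $e(z)=(-1)^d\chi(X_z)$. It suffices to show that $\{e\geq k\}$ is Zariski open in $\C^{m+1}$ for every $k$. Indeed, $e$ is invariant under rescaling $z$, so its sublevel sets then define closed subsets of $\PP^m$, and we intersect these with $Z$.

If $d=0$, then $e$ is the indicator function of the open set $\{f(1,z)\neq 0\}$. Let $d\geq 1$. By Proposition \ref{prop:count} and Sard's theorem, the following holds for each fixed $z$:
\begin{equation}\label{eq:ae}
\text{almost every $\nu\in\C^d$ is a regular value of $\phi_z$ with exactly $e(z)$ preimages.}
\end{equation}
This includes the case $X_z=\emptyset$. In particular $e\geq 0$, and we may assume $k\geq 1$.

Let $U\subseteq\C^{m+1}\times\C^d$ be the set of pairs $(z,\nu)$ for which there are distinct points $p^{(1)},\ldots,p^{(k)}\in X_z$ with
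\[
\phi_z(p^{(l)})=\nu\quad\text{and}\quad\det D\phi_z(p^{(l)})\neq 0,\qquad l=1,\ldots,k.
\]
The set $U$ is constructible by (C), and Euclidean open by the implicit function theorem. Its projection $U'\subseteq\C^{m+1}$ has both properties too, so $U'$ is Zariski open by (C).

It remains to see that $U'=\{e\geq k\}$. If $e(z)\geq k$, then $z\in U'$ by \eqref{eq:ae}. Conversely, if $z\in U'$, then $\{\nu : (z,\nu)\in U\}$ is nonempty and open. It therefore contains one of the values $\nu$ in \eqref{eq:ae}, and $e(z)=|\phi_z^{-1}(\nu)|\geq k$.
\end{proof}

\section{Projective hypersurfaces}\label{sec:4}

The closure condition in Definition \ref{def:ES} is arranged by a standard refinement.

\begin{lemma}\label{lem:refine}
Let $\mathcal{C}$ be a finite collection of closed subsets of a possibly reducible quasi-projective variety $Y$. Then $Y$ has a finite partition into locally closed sets such that each member of $\mathcal{C}$, and the closure of each part, is a union of parts.
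\end{lemma}

\begin{proof}
We use Noetherian induction, the case $Y=\emptyset$ being trivial. Add the irreducible components of $Y$ to $\mathcal{C}$, and let $V$ be one of them. Let $Y'$ be the union of those members of $\mathcal{C}$ which do not contain $V$. Then $S=Y\setminus Y'$ is a dense open subset of $V$. Partition the closed set $Y'$ by induction, using the sets $C\cap Y'$ for $C\in\mathcal{C}$, and add the part $S$. Every $C\in\mathcal{C}$ equals $C\cap Y'$ or $S\sqcup(C\cap Y')$, so it is a union of parts. This applies in particular to $\overline{S}=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For nonempty $I\subseteq\{0,\ldots,d\}$, let $T_I\subseteq\PP^d$ consist of the points whose nonzero coordinates are exactly those indexed by $I$. This is the dense torus of a coordinate subspace $\PP^{|I|-1}$. Set $e_I(z)=(-1)^{|I|-1}\chi(\X_{F,z}\cap T_I)$. We cut $\X_{F,z}$ along the coordinate hyperplanes, one at a time. Each piece is open in a coordinate subspace, so (D) applies at every step and gives
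\begin{equation}\label{eq:orbits}
\chi(\X_{F,z})\,=\,\sum_{I}(-1)^{|I|-1}\,e_I(z).
\end{equation}
Part (i), applied to the restriction of $F$ to $\overline{T_I}$, shows that the sets $\{z\in Z : e_I(z)\le k\}$ are closed. Only finitely many of them are distinct. Indeed, $e_I\in\{0,1\}$ if $|I|=1$. Otherwise, by \eqref{eq:ae}, the number $e_I(z)$ counts nondegenerate solutions of $|I|-1$ polynomial equations of degree at most $\deg_xF$ in as many unknowns, so it is bounded by B\'ezout's theorem.

Apply Lemma \ref{lem:refine} to this finite collection of closed sets. Every $e_I$ is constant on each part, and so is $\chi(\X_{F,z})$ by \eqref{eq:orbits}. The partition is thus an Euler stratification. Each level set of $z\mapsto\chi(\X_{F,z})$ is a union of strata, and hence constructible.
\end{proof}

The signs in \eqref{eq:orbits} also explain why semicontinuity fails for projective families.

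\begin{example}[Conics]
Take the family of all plane conics, as in \cite[Example 1.1]{TW}. The table lists the terms of \eqref{eq:orbits} for a general conic of each rank.
\[
\begin{array}{l|ccc|c}
 & e_{012} & e_{01}+e_{02}+e_{12} & e_0+e_1+e_2 & \chi(\X_{F,z})\\ \hline
\text{smooth conic} & 4 & 6 & 3 & 1\\
\text{two lines} & 3 & 6 & 3 & 0\\
\text{double line} & 1 & 3 & 3 & 1
\end{array}
\]
No $e_I$ increases as the conic degenerates, but the alternating sum first falls and then rises.
\end{example}

\section{Future directions}

The proof suggests two questions.
\begin{enumerate}
\item Admissibility does not depend on $g$, but it excludes the rational exponents used in symbolic computation. Lemma \ref{lem:infinity} only needs $\sum_j a_j\Re\nu_j\neq 0$ for the orders $a_j$ of the selected arc. How small can one choose rational exponents for which the lemma holds for all $g$ of a given degree?
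\item Over a smooth base, the locus where the signed Euler characteristic of a very affine family drops has pure codimension one, under the hypotheses of \cite{MH}. Is there a comparably short proof of this in the same generality, which allows singular fibers?
\end{enumerate}

\end{document}
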